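\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{statement}{}
\newenvironment{theorem}  {\begin{statement}\it {\bf Theorem:}}{\end{statement}}
\newenvironment{lemma}    {\begin{statement}\it {\bf Lemma:}}{\end{statement}}
\newenvironment{corollary}{\begin{statement}\it {\bf Corollary:}}{\end{statement}}
\newenvironment{remark}   {\begin{statement}\rm {\bf Remark:}}{\end{statement}}
\newenvironment{proof}[1][Proof]{\noindent{\it #1}:}{\hfill$\bullet$\bigskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The Quillen categories of a coclass family \\ via a common overgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eick and Green showed that the Quillen category is eventually constant, up
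to equivalence, along each coclass family of finite $p$-groups. Here we give
a short and elementary proof of this result. We realise all groups in the
family as kernels of crossed homomorphisms on one infinite group $K$. We
then show that these kernels have the same elementary abelian subgroups up
to conjugacy in $K$, and that each kernel controls the fusion of its
subgroups in $K$.
\end{abstract}

\section{Introduction}

A group of order $p^n$ and nilpotency class $c$ is said to have coclass
$n-c$. The programme of sorting the finite $p$-groups by this invariant goes
back to Leedham-Green and Newman \cite{LGN}, and the book \cite{LGM} gives
an account of its results. A later step in this programme is the
construction of {\em coclass families} by Eick and Leedham-Green \cite{ELG}.
Such a family is an infinite sequence of $p$-groups of one coclass, all
built from the same two cohomology classes; Section \ref{families} contains
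the definition.

For subgroups $E$ and $E'$ of a group $G$, let $\Hom_G(E,E')$ be the set of
maps $E \to E' : e \mapsto e^g = g^{-1}eg$, where $g \in G$ and
$E^g \leq E'$. The elementary abelian $p$-subgroups of $G$, with these sets
of morphisms, form the {\em Quillen category} $\A_p(G)$. Eick and Green
\cite[Theorem 1]{EG1} proved that the groups $G_x$ in a coclass family have
equivalent Quillen categories from some index $x_0$ onwards. Our aim is a
simpler proof of their theorem. We obtain it in the following form, which
says in particular that one can take $x_0 = 0$; see Section \ref{quillen}
for the proof.

\begin{theorem}
\label{thm:main}
Let $(G_x \mid x \geq 0)$ be a coclass family of finite $p$-groups. For all
$x,y \geq 0$ there is an equivalence of categories
$F : \A_p(G_x) \to \A_p(G_y)$. Further, there are group isomorphisms
$E \to F(E)$ which are natural in the object $E$.
\end{theorem}

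We know of two earlier proofs, both by Eick and Green. The first \cite{EG1}
splits the cocycle groups of the relevant modules, describes all objects and
morphisms by cocycles, and transports the morphisms from $G_x$ to $G_{x+1}$
by lifting them to a pro-$p$-group. The second \cite{EG2} is more conceptual
and works with explicit bounds on the index. It develops homological algebra
for infinite sequences of cochains, parametrises the elementary abelian
subgroups by such sequences, and then compares the conjugation maps between
them for different indices.

We proceed differently and embed the whole family in a single group $K$.
Two short lemmas then show the following.
\begin{itemize}
\item Every elementary abelian subgroup of $G_x$ is conjugate in $K$ to a
subgroup of $G_y$.
\item Every conjugation map in $K$ between subgroups of $G_x$ is induced by
an element of $G_x$.
\end{itemize}
Thus the equivalence $F$ is just conjugation in $K$. No splitting theorem is
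needed, and neither the objects nor the morphisms have to be determined. The
only result from cohomology theory that enters is that the order of a finite
group annihilates its cohomology in positive degrees.

Several ingredients are taken from earlier work. The description of a
coclass family by explicit cocycles comes from \cite{EG2}. The two module
coordinates of $K$ are modelled on the two summands in the splitting theorem
\cite[Theorem 18]{ELG}. Enlarging a lattice so that an extension splits is a
classical device for space groups, see \cite[Lemma 10.4.3]{LGM}; it is
applied to their cohomology in \cite{DGG}. Control of fusion is the standard
way to compare the Quillen categories of a group and a subgroup, see for
example \cite{BGH}. Our contribution is the group $K$ and the resulting
proof.

Let $\F$ be a field of characteristic $p$. For a finite group $G$, Quillen
\cite{Qui} showed that $H^*(G,\F)$ agrees up to inseparable isogeny with
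\[ \ol{H}^*(G,\F) = \lim_{E \in \A_p(G)} H^*(E,\F). \]
The natural isomorphisms in Theorem \ref{thm:main} identify the diagrams
$E \mapsto H^*(E,\F)$ and $E \mapsto H^*(F(E),\F)$. As an equivalence of
index categories does not change a limit, we also recover
\cite[Corollary 2]{EG1}.

\begin{corollary}
The graded algebras $\ol{H}^*(G_x,\F)$ of the groups in a coclass family
are all isomorphic.
\end{corollary}

Carlson \cite{Car} for $p=2$ and Symonds \cite{Sym} for all primes proved
that only finitely many mod-$p$ cohomology rings occur among the $p$-groups
of a given coclass. Eick and Green \cite{EG1} conjecture that the ring
$H^*(G_x,\F)$ itself is eventually constant in each coclass family. We do
not address this conjecture here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology, extensions and crossed homomorphisms}

This section fixes our notation. Let $G$ be a group acting from the right on
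an abelian group $M$. We write $C^n(G,M)$, $Z^n(G,M)$ and $B^n(G,M)$ for the
groups of normalised cochains, cocycles and coboundaries, and $\Delta$ for
the coboundary operator. Thus
$\Delta\phi(g,h) = \phi(g)^h + \phi(h) - \phi(gh)$ for $\phi \in C^1(G,M)$.
If $G$ is finite, then by \cite[Corollary III.10.2]{Bro}
\begin{equation}
\label{eq:order}
|G| \cdot Z^n(G,M) \leq B^n(G,M) \quad \mbox{ for all } n \geq 1.
\end{equation}

\subsection{Extensions}

For $\nu \in Z^2(G,M)$ we denote by $\Ext(\nu)$ the group on $G \times M$
with the product
\[ (g,u)(g',u') = (gg',\; u^{g'} + u' + \nu(g,g')). \]
Cocycles which differ by a coboundary give isomorphic groups.

\subsection{Crossed homomorphisms}

The elements of $Z^1(G,M)$ are the {\em crossed homomorphisms}, that is, the
maps $\theta : G \to M$ with
\[ \theta(gh) = \theta(g)^h + \theta(h) \quad \mbox{ for all } g,h \in G. \]
The elements of $B^1(G,M)$ are the maps $g \mapsto z^g - z$ with $z \in M$.
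The {\em kernel} $\ker(\theta) = \{ g \in G \mid \theta(g) = 0 \}$ of a
crossed homomorphism is a subgroup of $G$, which need not be normal. If
$c \in G$ acts trivially on $M$, then $\theta(c^{-1}) = -\theta(c)$ and hence
\begin{equation}
\label{eq:conj}
\theta(g^c) = \theta(g) - \theta(c)^g + \theta(c)
\quad \mbox{ for all } g \in G.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coclass families of finite $p$-groups}
\label{families}

We first state the definition of a coclass family and then construct a group
which contains all of its members.

\subsection{Coclass families via extensions}

The construction in \cite{ELG, EG1} starts from an infinite pro-$p$-group
$S$ of finite coclass and a term $T \cong \Z_p^d$ far down its lower central
series. The quotient $P = S/T$ is a non-trivial finite $p$-group acting on
$T$, and $S \cong \Ext(\rho)$ for some $\rho \in Z^2(P,T)$. We use nothing
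else about $S$ and $T$. Write
\[ q = |P| = p^m, \qquad a_x = p^x q^2, \qquad n_x = q a_x = p^{x+3m},
   \qquad M_x = T/n_xT. \]

\noindent
{\it Definition:}
Let $\eta \in H^3(P,T)$. Using (\ref{eq:order}), choose
$\sigma \in C^2(P,T)$ so that $\Delta\sigma$ is $q$ times a cocycle
representing $\eta$. Then $\rho + a_x\sigma$ reduces modulo $n_xT$ to an
element $\nu_x$ of $Z^2(P,M_x)$. The groups $G_x = \Ext(\nu_x)$ for
$x \geq 0$ form the {\em coclass family} defined by $\eta$.

\begin{remark}
This form of the definition follows \cite[Section 3]{EG2}. We check that it
gives the groups of \cite[Section 5.1]{EG1}. There the cocycle of $G_x$ is
the reduction of $\rho$ plus a cocycle $\eta_x$, which has its values in
$a_xT/n_xT$ and is sent to $\eta$ by the connecting homomorphism
$H^2(P,M_x) \to H^3(P,n_xT) \cong H^3(P,T)$. These two properties say that
$\eta_x$ is the reduction of $a_x\sigma'$ for a cochain $\sigma'$ satisfying
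the same condition as $\sigma$. Hence
$\sigma' - \sigma \in Z^2(P,T) + qC^2(P,T)$. As $q$ divides $a_x$, it follows
from (\ref{eq:order}) that $a_x(\sigma' - \sigma)$ is a coboundary modulo
$n_xT$. Thus the two extensions are isomorphic.
\end{remark}

\subsection{A common overgroup}

Let $V = \Q_p \otimes_{\Z_p} T$ and $D = V/T$. Then $D$ is a $P$-module
which is divisible as an abelian group. By (\ref{eq:order}) there exists
$\phi \in C^1(P,V)$ with $\Delta\phi = \rho$. We define
\[ f(g) = \phi(g) + T \quad \mbox{ and } \quad
   \tau(g,h) = q^{-1}\sigma(g,h) + T. \]
As $\Delta\phi$ and $q^{-1}\Delta\sigma$ have their values in $T$, we obtain
$f \in Z^1(P,D)$ and $\tau \in Z^2(P,D)$. Note that $q\tau = 0$.

Consider the extension of $P$ by $D \oplus D$ via the cocycle $(\tau,0)$.
Its multiplication is
\[ (g,u,v)(g',u',v') = (gg',\; u^{g'} + u' + \tau(g,g'),\; v^{g'} + v'), \]
and it acts on $D$ through $P$. The maps sending $(g,u,v)$ to $qu$, to $v$
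and to $f(g)$ are crossed homomorphisms into $D$; for the first of them this
uses $q\tau = 0$. In particular,
\[ K = \{ (g,u,v) \in P \times D \times D \mid qv = f(g) \} \]
is the kernel of a crossed homomorphism and hence a subgroup. It does not
depend on $x$. Let $N = \{ (1,u,v) \mid qv = 0 \}$ be the kernel of the
projection $K \to P$, and note that $N$ acts trivially on $D$. For
$x \geq 0$ we define
\[ \theta_x : K \to D : (g,u,v) \mapsto a_x u - v. \]
This is a crossed homomorphism, since $q$ divides $a_x$.

\begin{lemma}
\label{lem:embed}
The group $G_x$ is isomorphic to $\ker(\theta_x)$.
\end{lemma}

\begin{proof}
The kernel consists of the triples $(g,u,a_xu)$ with $n_xu = f(g)$. Omitting
the last coordinate identifies it with the subgroup
$\{ (g,u) \mid n_xu = f(g) \}$ of $\Ext(\tau)$. The map
\[ G_x \to \Ext(\tau) : (g,\; t + n_xT) \mapsto
   \Big(g,\; \frac{t + \phi(g)}{n_x} + T\Big) \]
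is well defined and injective, and its image is this subgroup. It is a
homomorphism, since $\rho = \Delta\phi$ yields
\[ \frac{t^{g'} + t' + \rho(g,g') + a_x\sigma(g,g') + \phi(gg')}{n_x}
   = \frac{(t + \phi(g))^{g'}}{n_x} + \frac{t' + \phi(g')}{n_x}
     + \frac{\sigma(g,g')}{q} \]
for all $g,g' \in P$ and $t,t' \in T$.
\end{proof}

From now on we identify $G_x$ with the subgroup $\ker(\theta_x)$ of $K$. The
next lemma supplies all the conjugating elements that we need.

\begin{lemma}
\label{lem:cent}
Let $x \geq 0$ and $E \leq K$, and let $z \in D$ be fixed by $E$. Then there
exists $c \in N$ which centralises $E$ and satisfies $\theta_x(c) = z$. In
particular, $\theta_x(N) = D$.
\end{lemma}

\begin{proof}
Let $L$ be the image of $E$ in $P$, and let $D_L$ be the image of the
homomorphism $D \to D : w \mapsto \sum_{l \in L} w^l$. Then $D_L$ is
divisible and its elements are fixed by $L$. It contains $|L|z$ and hence
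$qz$. Thus there exists $u \in D_L$ with $n_xu = qz$. Put $v = a_xu - z$.
Then $qv = 0$, so that $c = (1,u,v)$ lies in $N$, and $\theta_x(c) = z$. As
$L$ fixes both $u$ and $v$, the element $c$ centralises $E$. The last
assertion is the case $E = \{1\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Quillen categories of a coclass family}
\label{quillen}

In this section we compare the categories $\A_p(G_x)$ inside $\A_p(K)$.

\subsection{The objects}

\begin{lemma}
\label{lem:obj}
Let $x,y \geq 0$ and let $E$ be an elementary abelian subgroup of $G_x$.
Then there exists $c \in K$ with $E^c \leq G_y$.
\end{lemma}

\begin{proof}
Consider the crossed homomorphism $\alpha : E \to D : (g,u,v) \mapsto qu$.
If $(1,u,v) \in E \cap N$, then $pu = 0$ and thus $qu = 0$. Hence $\alpha$
vanishes on $E \cap N$ and induces a crossed homomorphism on
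$E/(E \cap N)$. The order of this quotient divides $q$, so that
$q\alpha \in B^1(E,D)$ by (\ref{eq:order}). On $E$ we have
\[ \theta_y = \theta_y - \theta_x = (p^y - p^x)\, q\alpha. \]
Hence there exists $z \in D$ with $\theta_y(e) = z^e - z$ for all $e \in E$.
By Lemma \ref{lem:cent} we can choose $c \in N$ with $\theta_y(c) = z$. Now
(\ref{eq:conj}) gives $\theta_y(e^c) = 0$ for all $e \in E$.
\end{proof}

\subsection{The morphisms}

\begin{lemma}
\label{lem:mor}
Let $x \geq 0$ and $E, E' \leq G_x$. Then
$\Hom_{G_x}(E,E') = \Hom_K(E,E')$.
\end{lemma}

\begin{proof}
Let $k \in K$ with $E^k \leq E'$. For $e \in E$ we apply $\theta_x$ to the
equation $ek = ke^k$. As $\theta_x(e) = \theta_x(e^k) = 0$, this yields
$\theta_x(k) = \theta_x(k)^{e^k}$. Thus $E^k$ fixes $\theta_x(k)$. By Lemma
\ref{lem:cent} there exists $c \in N$ which centralises $E^k$ and satisfies
$\theta_x(c) = -\theta_x(k)$. Then $\theta_x(kc) = 0$. Hence $kc$ lies in
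$G_x$, and it induces the same map on $E$ as $k$. The other inclusion holds
because $G_x \leq K$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each object $E$ of $\A_p(G_x)$ we use Lemma \ref{lem:obj} to choose
$c_E \in K$ so that $F(E) = E^{c_E}$ is contained in $G_y$. Let
$\gamma_E : E \to F(E)$ be conjugation by $c_E$. Then
\[ \mu \mapsto F(\mu) = \gamma_{E'} \circ \mu \circ \gamma_E^{-1} \]
is a bijection from $\Hom_K(E,E')$ to $\Hom_K(F(E),F(E'))$, and these
bijections respect composition and identities. By Lemma \ref{lem:mor} the
two sets are the morphism sets in $\A_p(G_x)$ and in $\A_p(G_y)$,
respectively. Hence $F$ is a full and faithful functor, and the isomorphisms
$\gamma_E$ are natural by construction.

Let $B$ be an object of $\A_p(G_y)$. Lemma \ref{lem:obj}, with $x$ and $y$
interchanged, shows that $B$ is conjugate in $K$ to an object $E$ of
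$\A_p(G_x)$. Then $B$ and $F(E)$ are conjugate in $K$, and hence in $G_y$ by
Lemma \ref{lem:mor}. Thus $F$ is essentially surjective and therefore an
equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}

We illustrate the construction with two families of $2$-groups of coclass
$1$. Let $P = \langle s \rangle$ of order $2$ act on $T = \Z_2$ by
negation, and take $\rho = 0$ and $\phi = 0$. Then $D = \Q_2/\Z_2$ and
\[ K = \Ext(\tau) \times \{0, \tfrac12\}, \qquad
   G_x = \{ (g,\, u,\, 2^{x+2}u) \mid 2^{x+3}u = 0 \}. \]
The group $G_x$ has order $2^{x+4}$. Its centre $Z$ is generated by
$z = (1,\frac12,0)$.

\subsection{The dihedral groups}

The choice $\sigma = 0$ gives the dihedral groups. Conjugation by $(1,w,0)$
sends $(s,u,v)$ to $(s,u+2w,v)$. As $D$ is divisible, the element $(s,u,v)$
is conjugate in $K$ to $r_v = (s,0,v)$. Hence, for every $x$, the objects of
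$\A_2(G_x)$ are represented up to conjugacy in $K$ by the same six groups
\[ \{1\}, \qquad Z, \qquad \langle r_v \rangle, \qquad
   \langle r_v \rangle \times Z \qquad (v \in \{0, \tfrac12\}). \]
The only non-trivial automorphism that $K$ induces on
$\langle r_v \rangle \times Z$ interchanges $r_v$ and $r_vz$, and it is
induced by $(1,\frac14,0)$.

This example also shows the purpose of the last coordinate of $K$. The
groups $G_x$ already embed in $\Ext(\tau)$, but there their two classes of
non-central involutions are fused. The coordinate $v$ keeps these classes
apart.

\subsection{The quaternion groups}

The choice $\sigma(s,s) = 1$ gives $\tau(s,s) = \frac12$ and the generalised
quaternion groups. Now every element $(s,u,v)$ has square $z$. Hence $\{1\}$
and $Z$ are the only objects of $\A_2(G_x)$ for every $x$.

\begin{thebibliography}{99}

\bibitem{BGH}
D.~Benson, J.~Grodal and E.~Henke.
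Group cohomology and control of $p$-fusion.
{\em Invent. Math.} 197 (2014), 491--507.

\bibitem{Bro}
K.~S. Brown.
{\em Cohomology of groups}.
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Car}
J.~F. Carlson.
Coclass and cohomology.
{\em J. Pure Appl. Algebra} 200 (2005), 251--266.

\bibitem{DGG}
A.~D\'iaz Ramos, O.~Garaialde Oca\~na and J.~Gonz\'alez-S\'anchez.
Cohomology of uniserial $p$-adic space groups.
arXiv:1603.03197.

\bibitem{EG1}
B.~Eick and D.~J. Green.
The Quillen category of finite $p$-groups and coclass theory.
arXiv:1310.0844.

\bibitem{EG2}
B.~Eick and D.~J. Green.
Cochain sequences and the Quillen category of a coclass family.
arXiv:1505.01701.

\bibitem{ELG}
B.~Eick and C.~R. Leedham-Green.
On the classification of prime-power groups by coclass.
{\em Bull. Lond. Math. Soc.} 40 (2008), 274--288.

\bibitem{LGM}
C.~R. Leedham-Green and S.~McKay.
{\em The structure of groups of prime power order}.
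Oxford University Press, 2002.

\bibitem{LGN}
C.~R. Leedham-Green and M.~F. Newman.
Space groups and groups of prime-power order I.
{\em Arch. Math.} 35 (1980), 193--202.

\bibitem{Qui}
D.~Quillen.
The spectrum of an equivariant cohomology ring I, II.
{\em Ann. of Math.} 94 (1971), 549--572 and 573--602.

\bibitem{Sym}
P.~Symonds.
Rank, coclass and cohomology.
arXiv:1902.02888.

\end{thebibliography}

\end{document}
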